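\documentclass[reqno,a4paper,11pt]{amsart}
\usepackage{enumerate,amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{assu}[thm]{Assumption}

\newcommand{\OO}{\mathcal O}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\pp}{\mathbb P}
\newcommand{\PP}{\mathbf P}
\newcommand{\hh}{\mathfrak h}
\newcommand{\tP}{\widetilde{\mathbf P}}
\newcommand{\tQ}{\widetilde Q}
\newcommand{\tS}{\widetilde S}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Pic}{Pic}
\numberwithin{equation}{section}

\title{A Torelli theorem for Catanese--Ciliberto surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{{\it Mathematics Subject Classification (2020)}: 14J29, 14C34.}

\begin{document}

\begin{abstract}
A Catanese--Ciliberto surface is a minimal surface of general type with
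$p_g=q=1$ and $K^2=3$ whose Albanese fibres have genus 3. These surfaces form
a 5-dimensional connected component of the moduli space.

We prove the generic Torelli theorem for them: a general Catanese--Ciliberto
surface is determined by the polarized Hodge structures on $H^1$ and $H^2$.
We also show that, for any fixed Albanese curve, the period map extends to a
finite morphism from $\pp^4$ to the Baily--Borel compactification. So every
such surface is determined by its periods up to finitely many possibilities.
\end{abstract}
\maketitle

\section{Introduction}

A Catanese--Ciliberto surface is a minimal surface of general type with
$p_g=q=1$ and $K^2=3$ whose Albanese map has fibres of genus 3. These surfaces
were classified in \cite{CC1}, \cite{CC2}: their canonical models are divisors
in the third symmetric product of the Albanese curve. They form an irreducible
family of dimension 5, which is one of the four connected components of the
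moduli space of surfaces with these invariants (\cite{CP}).

Here we solve the generic Torelli problem for this family. Given such a surface
$S$, let $\Lambda(S)\subset H^2(S,\Z)/\mathrm{torsion}$ be the orthogonal
complement of the canonical class and of the class of an Albanese fibre. It is
a lattice of signature $(2,7)$, with a Hodge structure of weight 2.

\begin{thm}\label{main}
Let $S$ be a general Catanese--Ciliberto surface and let $S'$ be any
Catanese--Ciliberto surface. Assume that $H^1(S,\Z)\cong H^1(S',\Z)$ as Hodge
structures and that there is a Hodge isometry $\Lambda(S)\cong\Lambda(S')$.
Then $S\cong S'$.
\end{thm}

The class of the fibre generates the image of $\bigwedge^2H^1(S,\Z)$. Hence the
assumptions hold whenever the integral cohomology rings are isomorphic
compatibly with the Hodge structures and the canonical classes.

The canonical models with a given Albanese curve $E$ are members of a linear
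system $\PP\cong\pp^4$. Our second result needs no generality assumption.

\begin{thm}\label{finite}
For every $E$, all the members of $\PP$ are semi-log-canonical, and the period
map extends to a finite morphism from $\PP$ to the Baily--Borel
compactification. In particular, only finitely many Catanese--Ciliberto
surfaces have given $H^1(S,\Z)$ and $\Lambda(S)$.
\end{thm}

For comparison, we recall some known facts on surfaces with $p_g=1$, for which
Torelli type statements often fail:
\begin{itemize}
\item for $p_g=K^2=1$ the period map has degree at least 2 (\cite{Ca}), and the
surfaces of \cite{To} move in families with constant periods;
\item for elliptic surfaces with $p_g=q=1$ the period map of $H^2$ has degree
greater than 1 (\cite{EGW}), and in fact equal to 121576 (\cite{AZ});
\item for Catanese--Ciliberto surfaces, Lyons (\cite{Ly}) proved that the
monodromy is Zariski dense and deduced the Tate conjecture;
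\item Moonen (\cite[Example 2.6]{Mo}), using \cite{Po}, pointed out a
1-parameter family of Catanese--Ciliberto surfaces, with varying Albanese
curve, along which the periods of $H^2$ are constant. So $H^1$ cannot be
omitted from Theorem \ref{finite}.
\end{itemize}
We are not aware of any earlier Torelli theorem for this family. We do not know
whether $H^1$ can be omitted from Theorem \ref{main}.

When $p_g=1$, the infinitesimal variation of Hodge structure is just a subspace
of a quadratic space, so the variational method of \cite{Do} is not available.
We study instead the ramification of the finite map of Theorem \ref{finite}.
The main point is to recognize the discriminant $\Delta\subset\PP$ from the
periods. A class of square $-2$ need not be effective here, so the
N\'eron--Severi lattice does not obviously detect a node. We use the surfaces
with a node \emph{on the canonical curve}. There the differential of the period
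map has a 1-dimensional kernel, and this kernel determines the
Picard--Lefschetz involution. It follows that the period map is a Galois cover
of the normalization of its image, and that the Galois group preserves
$\Delta$. We conclude by projective duality, as in Andreotti's proof of the
Torelli theorem for curves (\cite{An}).

In \S2 we give equations for $\PP$. In \S3 we study its singular members and
prove Theorem \ref{finite}. In \S4 we compute the kernel of the differential of
the period map, and in \S5 we prove Theorem \ref{main}. Two explicit examples,
needed in \S3 and \S4, are worked out in \S6.

\medskip
{\bf Notation and conventions.} The ground field is $\C$. The symbols $\equiv$
and $\sim$ stand for linear and numerical equivalence. ``General'' means outside
a proper Zariski closed subset. A surface is \emph{canonical} if it has at most
rational double points, and a \emph{node} is a point of type $A_1$. Curves and
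tangent vectors are \emph{vertical} if they are contracted by the map to $E$.

\section{The linear system on the symmetric product}

We fix the following setting.

\begin{assu}
$E$ is the elliptic curve $y^2=f(x):=x^3+\alpha x+\beta$, with origin $o$,
points of order two $\tau_1,\tau_2,\tau_3$, and 1-form $du=dx/2y$. We set
$X:=E^{(3)}$ and we let $\pi\colon X\to E$ be the sum map.
\end{assu}

In this section we recall the facts we need from \cite{CC2} and we describe the
canonical curves of our surfaces.

For $P\in E$ let $D_P\subset X$ be the set of divisors containing $P$. Put
$D:=D_o$ and $F:=\pi^{-1}(o)$. Then $X$ is the $\pp^2$-bundle associated with
the stable bundle $\pi_*\OO_X(D)$ of rank 3 and degree 1, and
$K_X\equiv-3D+F$. A class $aD+bF$ is ample if and only if $a>0$ and $a+3b>0$,
and an effective class satisfies $a\ge0$ and $a+3b\ge0$. The twists of
$\OO_X(D)$ by $\Pic^0(E)$ are the bundles $\OO_X(D_P)$, and each of them has
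$h^0=1$. We let $\theta$ be an equation of $D$ and we set
\[
L:=4D-F,\qquad \PP:=|L|\cong\pp^4 .
\]
Translation by $P$ changes $L$ by $\pi^*(P-o)$. For $S\in\PP$ we have
$\omega_S=\OO_S(D)$ and $h^0(\omega_S)=1$.

\begin{thm}[\cite{CC1}, \cite{CC2}]\label{CC}
The general member of $\PP$ is smooth. The Catanese--Ciliberto surfaces with
Albanese curve $E$ are the minimal resolutions of the canonical members of
$\PP$, and the Albanese map is induced by $\pi$.
\end{thm}

On the ruled surface $D\cong E^{(2)}$ we put $H:=D|_D$ and $R:=F\cap D$. Then
$H^2=HR=1$ and $K_D\equiv-2H+R$, and $aH+bR$ is ample if and only if $a>0$ and
$a+2b>0$.

\subsection{Equations}
We have $H^0(4D)=\mathrm{Sym}^3\langle1,x,y,x^2\rangle$, and $H^0(L)$ consists
of the symmetric functions of three points $P_i=(x_i,y_i)$ in this space that
vanish on collinear triples. Let $s_1,s_2,s_3$ be the elementary symmetric
functions of the $x_i$, and let $\sum$ denote a cyclic sum. A basis of $H^0(L)$
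is:
\begin{align*}
\Phi_1&=\textstyle\sum y_1y_2-\alpha s_1-3s_3-3\beta,\\
\Phi_2&=\textstyle\sum y_1y_2x_3+\alpha s_2+3\beta s_1-\alpha^2,\\
\Phi_3&=(s_2-\alpha)^2-4s_1(s_3+\beta),\\
\Phi_4&=\textstyle\sum y_1y_2x_3^2+\beta s_1^2
 +\frac12(s_2-\alpha)(\alpha s_1+s_3+4\beta)+2\alpha(s_3+\beta),\\
\Phi_5&=\textstyle\sum y_3\,J(x_1,x_2),
\end{align*}
where, writing $s=x_1+x_2$ and $p=x_1x_2$,
\[
J(x_1,x_2):=p^2+\tfrac{\alpha}{3}(s^2+2p)+2\beta s-\tfrac{\alpha^2}{3}.
\]
To check the vanishing, substitute $y_i=\lambda x_i+\mu$, $s_1=\lambda^2$,
$s_2=\alpha-2\lambda\mu$ and $s_3=\mu^2-\beta$.

The restriction $C_m$ of $\Phi_m$ to $D$ is the coefficient of $x_3^2$. Thus
$C_1=C_2=0$ and
\[
C_3=(x_1-x_2)^2,\quad C_4=y_1y_2+\beta+\tfrac12s(\alpha+p),\quad
C_5=\tfrac13\bigl(y_1f'(x_2)+y_2f'(x_1)\bigr).
\]
Let $\partial_i$ be the derivation $d/du$ in the $i$-th variable. The addition
formula and a differentiation give:
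\begin{equation}\label{zh}
\frac{2C_4}{C_3}=x(P_1-P_2)=:z,\qquad
(\partial_1+\partial_2)\frac{C_5}{C_3}=\frac{2J}{C_3}.
\end{equation}
The fibres of $z\colon D\to\pp^1$ are the curves
$M_d:=\{P_1-P_2=\pm d\}\equiv4H-2R$. They are smooth and irreducible, except for
three double fibres $M_{\tau_i}=2B_i$.

The line $R$ consists of the triples $\{P,-P,o\}$ and has coordinate $r=x(P)$.
Near $R$ the equation of $F$ is $t:=u_1+u_2+u_3$. Up to terms of higher order in
$t$ and $u_3$, we have:
\begin{equation}\label{alongR}
\frac{\Phi_m}{t\,x_3^2}=q_m(r)\,t+\nu_m(r)\,u_3\quad(m\le4),\qquad
\frac{\Phi_5}{t\,x_3^2}=-\frac13\psi(r).
\end{equation}
Here $\psi=3r^4+6\alpha r^2+12\beta r-\alpha^2$ is the 3-division polynomial,
and
\begin{gather*}
q_1=q_2=0,\qquad q_3=4f,\qquad q_4=\tfrac12(f'^2-8rf),\\
\nu_1=-f',\quad \nu_2=2f-rf',\quad \nu_3=-8f,\quad
\nu_4=5\alpha r^2+12\beta r-\alpha^2 .
\end{gather*}
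Indeed, $q_m$ is the coefficient of $(u_1+u_2)^2$ in $C_m$, and $q_m+\nu_m$ is
the coefficient of $x_3$ in $\Phi_m$, evaluated at $(P,-P)$. We regard the
$\nu_m$ as cubic forms on $R$. They are linearly independent, since their
determinant is a nonzero multiple of $4\alpha^3+27\beta^2$.

\subsection{The orbits of the translations}
The curve $E$ acts on $X$ by translations. The map $E\times F\to X$ is an
\'etale Galois cover with group $E[3]$, and $E[3]$ preserves no line of
$F=|3o|$. The orbits are free and have $L$-degree 3, with four exceptions. The
\emph{short} orbits consist of the cosets of a subgroup of order 3, and they
have $L$-degree 1. Every orbit meets $D$, and no orbit is contained in $D$.

Write $\Phi_m=\theta G_m$ for $m=1,2$, and set
$\mathcal G:=\langle G_1,G_2\rangle\subset H^0(-K_X)$. The restrictions of $G_1$
and $G_2$ to $D$ are $y_1+y_2$ and $y_1x_2+y_2x_1$, and they span the
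2-dimensional space $H^0(D,3H-R)$. The surfaces of this pencil are invariant
under translations, because $E$ acts trivially on a projective space. An
invariant surface is numerically a multiple of $3D-F$, so the pencil has no
fixed part. Since $(3H-R)^2=3$, its base points on $D$ are the three points
\[
b_i:=\{\tau_j,\tau_k,o\},\qquad \{i,j,k\}=\{1,2,3\}.
\]
Hence $G_1$ and $G_2$ meet transversally along one free orbit $O_0$, and
$O_0\cap D=\{b_1,b_2,b_3\}$.

\begin{lem}\label{orbits}
Let $T$ be a free orbit, or the first infinitesimal neighbourhood of a short
orbit. Then $H^0(X,L)\to H^0(T,L)$ is surjective.
\end{lem}
\begin{proof}
On $E\times F$, the scheme $T$ pulls back to $E\times T_0$, and $L$ pulls back
to the exterior product of a bundle of degree 3 and $\OO_{\pp^2}(4)$. Taking
$E[3]$-invariants, we are reduced to showing that $T_0$ imposes independent
conditions on quartics. In the first case $T_0$ consists of nine points. No six
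of them are collinear, since the line would be unique, hence invariant. In the
second case $T_0$ consists of three non-collinear double points. In both cases
the conditions are independent.
\end{proof}

\subsection{The canonical curves}
If $S=\{\sum c_m\Phi_m=0\}$ does not contain $D$, then its canonical curve is
$C:=S\cap D\equiv4H-R$. These curves form a net. The surfaces with a given
canonical curve $C$ form an affine plane
\[
\Pi_C=\{\Phi+\theta G\mid G\in\mathcal G\}.
\]

\begin{lem}\label{net}
\begin{enumerate}[\rm(i)]
\item If $c_5=0$, then $C=R+M_d$ for some $d$.
\item If $c_5\ne0$, then $C$ is reduced and has no vertical component. The
general $C$ is smooth.
\item The curves of the net through $b_i$ form a pencil containing $R+2B_i$. If
$C=R+2B_i$, then $S$ is singular at $b_i$. For the other curves of this pencil
one has $c_5\neq0$, and both $C$ and the fibre of $S\to E$ are smooth at $b_i$.
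\end{enumerate}
\end{lem}
\begin{proof}
Statement (i) follows from \eqref{zh}. By \eqref{alongR}, the base points of the
net are the four zeros of $\psi$ on $R$, and for $c_5\ne0$ the curve $C$ meets
$R$ transversally at these points. So its horizontal components are reduced,
and the general $C$ is smooth by Bertini's theorem. If $C$ contained a fibre,
the residual curve would be numerically equivalent to $M_d$, hence supported on
fibres of $z$. This is impossible, because the base points lie on four distinct
smooth fibres of $z$.

In the coordinates $u_1,u_2,u_3$ centred at $b_i$, the functions $\Phi_m/x_3^2$
are even for $m\le4$. So a combination of them that vanishes at $b_i$ is
singular there. The function $\Phi_5/x_3^2$ vanishes at $b_i$, with differential
\begin{equation}\label{db}
\tfrac13f'(x(\tau_j))\,f'(x(\tau_k))\,(du_1+du_2-du_3).
\end{equation}
This is proportional neither to $du_3$ nor to $du_1+du_2+du_3$, and (iii)
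follows.
\end{proof}

\section{The singular surfaces of the system}

This section has two parts. In the first $E$ is arbitrary, and we prove Theorem
\ref{finite}. In the second $E$ is general, and we study the discriminant.

\subsection{Extension of the period map}
The next proof combines vanishing theorems with the Fourier--Mukai transform,
following the method of \cite{EL}.

\begin{prop}\label{lc}
The pair $(X,S)$ is log canonical for every $S\in\PP$.
\end{prop}
\begin{proof}
Assume that the log canonical threshold $c$ is smaller than 1, and let $Z$ be a
minimal log canonical centre of $(X,cS)$. Then $Z$ is normal, and there is an
effective $\Q$-divisor $\Xi\sim c'L$, with $c'<1$, such that $(X,\Xi)$ is log
canonical and has $Z$ as its only centre (\cite{Ka1}). Since $D\equiv K_X+L$,
Nadel vanishing gives $H^i(\mathcal I_Z(D_P))=0$ for $i>0$ and all $P$. So
$h^0(\mathcal I_Z(D_P))$ does not depend on $P$. It is zero, because the $D_P$
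have no common point. By \cite{Muk} we get $R\pi_*\mathcal I_Z(D)=0$. In
particular, $\pi_*\OO_X(D)\cong\pi_*\OO_Z(D)$ and $\chi(\OO_Z(D))=1$. Moreover
$Z$ dominates $E$, and its general fibre spans the plane.

If $Z$ is a surface, then it is a multiple component of $S$, so $Z\sim2D+bF$
with $b\ge0$. But then $S-2Z\sim-(1+2b)F$ is not effective.

So $Z$ is a smooth curve of degree 3 over $E$, and $DZ$ equals its genus $g$. By
subadjunction (\cite{Ka2}) we have $2g-2\le(K_X+\Xi)Z<DZ=g$. Hence $g=1$, and
$Z\to E$ is an isogeny. After base change to $Z$, the bundle $\pi_*\OO_X(D)$
becomes a sum of three line bundles of degree 1. These give fibre coordinates
$z_1,z_2,z_3$, permuted by a translation of order 3. Since $S$ is singular along
$Z$, its equation becomes
\[
\textstyle\sum A_iz_j^2z_k^2+z_1z_2z_3\sum A'_iz_i=0,
\]
where the $A_i$ and $A_i'$ are sections of line bundles of degree $4-3=1$. As
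$c<1$, the surface $S$ does not have normal crossings at the general point of
$Z$. Hence $(A'_i)^2=4A_jA_k$. If one of the $A_i$ is zero, then they all are,
and the equation vanishes identically. Otherwise $A_1,A_2,A_3$ have the same
zero, which is then fixed by a nontrivial translation. Both cases are absurd.
\end{proof}

Let $\Lambda$ be the lattice $\Lambda(S)$ of a smooth member, and let
$\mathcal D$ be its period domain. Set $\Gamma:=O(\Lambda)$ and
$\mathcal M:=\Gamma\backslash\mathcal D$. The Baily--Borel compactification
$\mathcal M^*$ has boundary of dimension at most 1. For a suitable $k$, the
modular forms of weight $k$ define an ample line bundle $\mathcal L$ on it
(\cite{BB}). The period map $\wp\colon U\to\mathcal M$ on the set $U\subset\PP$
of smooth members is algebraic (\cite{Bo}).

\begin{proof}[Proof of Theorem \ref{finite}]
The members of $\PP$ are semi-log-canonical by Proposition \ref{lc}. The rest
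is an instance of the principle that such singularities are insignificant for
the limit Hodge structure (cf. \cite{Sh}). The 2-forms
$\omega_\Phi:=\mathrm{Res}(\theta/\Phi)$ identify the Hodge bundle on $U$ with
$\OO(1)$. Let $\epsilon\colon\PP'\to\PP$ be a resolution of the indeterminacy
of $\wp$, with induced morphism $\wp'\colon\PP'\to\mathcal M^*$. We claim that
the identification extends to $\wp'^*\mathcal L\cong\epsilon^*\OO(k)$.

It is enough to check this on discs $T\to\PP'$ that meet the complement of $U$
only at $0$. After a base change, the induced family
$\mathcal S\subset X\times T$ has a semistable model $\mathcal S'$. The pull
back of $\mathcal L$ is the $k$-th power of the canonical extension of the
Hodge bundle (\cite{Mum}), and this extension is the direct image of
$\omega_{\mathcal S'/T}$. By Proposition \ref{lc} and inversion of adjunction
(\cite{Kk}), the pair $(\mathcal S,\mathcal S_0)$ is log canonical. As
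$\mathcal S$ is Gorenstein and smooth outside $\mathcal S_0$, it has canonical
singularities. So $\omega_{\mathcal S'/T}$ and $\omega_{\mathcal S/T}$ have the
same direct image. The latter is generated by $\omega_\Phi$, and the claim
follows.

Therefore $\wp'$ is constant on the fibres of $\epsilon$. It induces a morphism
$\wp\colon\PP\to\mathcal M^*$ with $\wp^*\mathcal L=\OO(k)$, which is then
finite. By simultaneous resolution, its value at a canonical member is the
period point of the minimal resolution. The last assertion now follows from
Theorem \ref{CC}.
\end{proof}

\begin{prop}\label{noncan}
The members of $\PP$ that are not canonical form a set of dimension at most 1.
\end{prop}
\begin{proof}
Since $\wp$ is finite, we need only consider the members $S$ with
$\wp(S)\in\mathcal M$. Near such a member the Hodge norm of $\omega_\Phi$ is
bounded. By Fatou's lemma $\omega_\Phi$ is square integrable on the smooth part
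of $S$, so it is holomorphic on a resolution $\tS$.

Assume that $S$ is singular along a curve. Since $\omega_\Phi$ generates
$\omega_S$ outside $D$, this curve lies in $D$. By Lemma \ref{net}, either $S$
contains $D$, or $C=R+2B_i$ and $S$ is singular along $B_i$. The first
condition defines a line. The second defines a proper affine subspace of
$\Pi_C$, because the general $G\in\mathcal G$ does not vanish on $B_i$.

Assume now that $S$ is normal and not canonical, and take for $\tS$ the minimal
resolution. Since $p_g(\tS)>0$, we have $0\le\chi(\OO_{\tS})<\chi(\OO_S)=1$. So
$S$ has exactly one irrational singularity, and it has geometric genus 1. By
\cite{La} this hypersurface singularity is minimally elliptic of degree at most
3, hence $K_{\tS}^2\ge K_S^2-3=0$. By Noether's formula, $\tS$ is then a minimal
surface of nonnegative Kodaira dimension with $c_2=0$. Such a surface has a
finite \'etale cover which is abelian, or is the product of an elliptic curve
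and another curve (cf. \cite[Ch. VI]{Be}). So $\tS$ contains no curve of
negative self-intersection, a contradiction.
\end{proof}

\subsection{The discriminant}
From here to the end of \S5 we assume that $E$ is general. We denote by
$\overline X\subset\PP^\vee$ the closure of the image of the map $\varphi$
given by $|L|$.

\begin{lem}\label{disc}
\begin{enumerate}[\rm(i)]
\item For any $E$, the members of $\PP$ that are singular at a point of $D$
form a set of dimension at most 2.
\item $\overline X$ is a threefold, and any 3-dimensional component of the set
of singular members is the dual variety of $\overline X$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) If $S\not\supset D$ is singular at $\xi\in D$, then so is $C$. By Lemma
\ref{net}, the singular curves $C$ form a set of dimension at most 1, and only
three of them are not reduced. If $C$ is reduced, then $\xi\ne b_i$. So there is
$G\in\mathcal G$ with $G(\xi)\ne0$, and the members of $\Pi_C$ singular at $\xi$
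form a line.

(ii) Let $\rk(\xi)$ be the rank of
$H^0(L)\to L\otimes\OO_X/\mathfrak m_\xi^2$. Let $\xi\notin D$ lie on a free
orbit $O$, and let $0\ne G\in\mathcal G$ vanish on $O$. Then $G$ is smooth at
$\xi$. Otherwise the cubic $G|_F$ would have nine singular points, hence an
invariant multiple line. Lemma \ref{orbits} and the section $\theta G$ now give
$\rk(\xi)\ge3$. In the same way, $\rk=4$ on $O_0\setminus D$.

We claim that there is no surface $\Sigma$ along which $\rk\le3$. First we look
at $b_i$, where $\Phi_3\neq0$ and $\{\Phi_5=0\}$ is smooth, with tangent plane
$T$ given by \eqref{db}. Consider $\theta G_1$, $\theta G_2$ and a section with
canonical curve $R+2B_i$. They all vanish doubly at $b_i$. Since $T$ is
transversal to $O_0$, the quadratic terms of the first two span the multiples
of $\theta$ in $\mathrm{Sym}^2T^\vee$. The third is not a multiple of $\theta$,
because $T$ is transversal to $B_i$. So the three span $\mathrm{Sym}^2T^\vee$,
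and $\rk=4$ on a punctured neighbourhood of $b_i$ in $\{\Phi_5=0\}$. Hence
$b_i\notin\Sigma$, and $\Sigma$ is disjoint from $O_0$. It follows that
$\Sigma\sim k(3D-F)$ with $k>0$.

By \eqref{zh}, the net gives a local isomorphism outside the curves $R$, $B_i$
and $\{J=0\}$. Using the sections $\theta G$, we get $\rk=4$ at the points of
$D$ outside these curves. As $b_i\in B_i$, the curve $\Sigma\cap D$ is supported
on $R\cup\{J=0\}$. Every component of $\{J=0\}$ meets the ample curve
$\{P_1=o\}$. Along this curve, on $E\times E$, we have
$J/x_1^2=x_2^2+\alpha/3+O(u_1^2)$. For $\alpha\ne0$ this defines a smooth curve,
invariant under $(P_1,P_2)\mapsto(-P_1,P_2)$. So each component of $\{J=0\}$ is
the image of an invariant curve. Such a curve is numerically a combination of
the two rulings of $E\times E$, so its image is numerically a multiple of $H$.
Thus $k(3H-R)\sim aH+bR$ with $b\ge0$. This is absurd, and the claim is proved.
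In particular, $\overline X$ is a threefold.

Let now $V$ be a 3-dimensional component of the set of singular members. By
(i), it is dominated by an irreducible variety of pairs $(S,\xi)$ with
$\xi\in\mathrm{Sing}(S)\setminus D$. Assume that the general $\xi$ lies on a
free orbit. Since $\rk(\xi)\ge3$, the points $\xi$ fill at least a surface. By
the claim $\rk(\xi)=4$, so they are dense in $X$, and $V$ is the dual variety of
$\overline X$.

Assume instead that $\xi$ lies on a short orbit $Z$. Since $LZ=1$, we have
$Z\subset S$, and $V$ is the hyperplane of the members containing $Z$. The
normal bundle $N_Z$ is the flat bundle given by the two nontrivial characters
of the stabilizer $\Z/3$. So $N_Z^\vee\otimes L$ is the sum of two
non-isomorphic bundles of degree 1, and its general section has no zeros. By
Lemma \ref{orbits}, the general member of $V$ is smooth along $Z$, a
contradiction.
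\end{proof}

The irreducibility of the discriminant and the description of its general
member, in part (i) below, were established in \cite{Ly} with the help of a
computer.

\begin{prop}\label{Delta}
\begin{enumerate}[\rm(i)]
\item The set of singular members has a unique 3-dimensional component
$\Delta$, which is the dual variety of $\overline X$. The general member of
$\Delta$ has exactly one singular point, a node outside $D$, and $\varphi$ is
birational.
\item There is a surface $N\subset\Delta$ whose general member has exactly one
singular point, a node on $D$ which is not a base point of $\PP$. The canonical
curve of this member contains none of the $b_i$.
\end{enumerate}
\end{prop}
\begin{proof}
Example 1 of \S6 gives a curve $E_0$ and a member $S_0$ with the properties
listed in (ii). Let $(\alpha,\beta)$ vary. Since the node is not a base point,
near $(E_0,S_0)$ the singular members form a hypersurface that is smooth over
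the $(\alpha,\beta)$-plane, and each of them has a single node. Together with
Lemma \ref{disc}, this gives the description of $\Delta$. The member given by a
general tangent hyperplane of $\overline X$ is singular at all the preimages of
the point of tangency. So $\varphi$ is birational.

The condition that the node lie on $D$ is one more equation, which does not
vanish identically over $E_0$ by Lemma \ref{disc}, (i). So it defines a surface
for every $E$ near $E_0$, and therefore for general $E$.
\end{proof}

\section{The differential of the period map}

In this section we locate the points where the period map is not immersive. We
treat the equisingular directions first.

Let $\mathcal A$ be the sheaf of differential operators of order at most 1 on
$L$. It is an extension of $T_X$ by $\OO_X$. The space $H^0(T_X)$ is spanned by
the translation field, which moves $L$, so $H^0(\mathcal A)=\C$. We say that
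$S=\{\Phi=0\}$, with $S\not\supset D$, is \emph{special} if there is
$\Theta\in H^0(\mathcal A(D))$ such that
\[
\Theta|_D\ne0\qquad\text{and}\qquad\Theta(\Phi)|_D=0 .
\]

\begin{lem}\label{equis}
If $S$ is canonical and not special, then the differential of the period map is
injective on the locally trivial first order deformations of $S$ in $\PP$.
\end{lem}
\begin{proof}
Applying operators to $\Phi$ gives an exact sequence
\[
0\to T_X(-\log S)\to\mathcal A\to\mathcal J\otimes L\to0,
\]
where $\mathcal J$ is generated locally by $\Phi$ and its derivatives. A locally
trivial deformation is given by $\Psi\in H^0(\mathcal J\otimes L)$. Its
coboundary $\kappa\in H^1(T_X(-\log S))$ maps to the Kodaira--Spencer class in
$H^1(T_S)$. Twisting $0\to T_X(-L)\to T_X(-\log S)\to T_S\to0$ by $D$, we get
the residue sequence
\[
0\to\Omega^2_X\to T_X(-\log S)(D)\to\Omega^{[1]}_S\to0 .
\]
The sheaves $T_S$ and $\Omega_S^{[1]}$ are the direct images of $T_{\tS}$ and
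$\Omega^1_{\tS}$, where $\tS$ is the minimal resolution (cf. \cite{BW}). So, by
Griffiths' formula, the derivative of the periods is the image of
$\theta\kappa$ in $H^1(\Omega_S^{[1]})\subset H^1(\Omega^1_{\tS})$.

The coboundary $H^0(\Omega_S^{[1]})\to H^1(\Omega_X^2)\cong\C$ sends $du$ to
$du\cup[S]\ne0$. Hence $H^1(T_X(-\log S)(D))$ injects into
$H^1(\Omega_S^{[1]})$. If the derivative vanishes, it follows that
$\theta\kappa=0$. Thus $\theta\Psi=\Theta(\Phi)$ for some
$\Theta\in H^0(\mathcal A(D))$. Since $S$ is not special,
$\Theta\in\theta H^0(\mathcal A)=\C\theta$, and $\Psi$ is a multiple of $\Phi$.
\end{proof}

\begin{prop}\label{special}
The special members of $\PP$ are contained in the union of the three planes
$\Pi_{R+2B_i}$ and of a set of dimension at most 1.
\end{prop}
\begin{proof}
Let $\Theta\in H^0(\mathcal A(D))$. The image of its symbol under $d\pi$ is a
section of $\OO_X(D)$, so the symbol is vertical along $D$. Let
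$n\in H^0(D,2H)=\langle1,s,p\rangle$ be its component normal to $D$. Then
\begin{equation}\label{Theta}
\Theta(\Phi+\theta G)|_D=\Theta(\Phi)|_D+nG .
\end{equation}
Note that $H^0(D,2H)$ restricts isomorphically to $H^0(\OO_R(2))$.

If $n=0$, then $\Theta|_D$ is an operator on $D$, with vertical symbol
$m\in H^0(D,3H-R)$. Suppose that it kills the equation of a reduced curve $C$ of
the net. Then $m$ vanishes on the horizontal part of $C$, which has degree 4
over $E$. So $m=0$, and then $\Theta|_D=0$. Hence \emph{for a special member
with reduced canonical curve one has $n\ne0$}.

Denote by $\partial C\in H^0(\omega_C)=H^0(\OO_C(2H))$ the vertical derivative
of the equation of $C$. It is the restriction of $du$, so its coboundary in
$H^1(K_D)$ is $du\cup[C]\neq0$. Hence $\partial C$ does not come from
$H^0(D,2H)$.

\smallskip
\underline{Case 1:} $C=R+M_d$ is reduced.

By \eqref{alongR} we have $\Theta(\Phi)|_R=n\sum c_m\nu_m$. Since the $\nu_m$
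are independent, this vanishes only for $n=0$. So no member of $\Pi_C$ is
special.

\smallskip
\underline{Case 2:} $C$ contains none of the $b_i$.

We show that the special locus is proper over this open subset of the net.
Otherwise there is a sequence of special members $\Phi^{(j)}+\theta G^{(j)}$,
such that $\Phi^{(j)}$ converges to a section whose canonical curve $C$ lies in
this open set, and $\|G^{(j)}\|\to\infty$. In the space of restrictions
$\Theta|_D$, fix a complement to the subspace $\{n=0\}$. Decompose the
corresponding operators as $\Theta_0^{(j)}+\Theta_1^{(j)}$, with
$\Theta_0^{(j)}\in\{n=0\}$, and normalize them by
$\|\Theta_0^{(j)}\|+\|\Theta_1^{(j)}\|\,\|G^{(j)}\|=1$. In the limit,
\eqref{Theta} gives a relation
\[
\Theta_0(C)+nG=0,\qquad G\ne0,\quad(\Theta_0,n)\ne(0,0).
\]
Restricting to $C$ we get $m\,\partial C+nG=0$, where $m$ is the symbol of
$\Theta_0$.

If $m$ and $G|_D$ are independent, then they have no common zero on $C$. So
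$\partial C=Gw$ with $w\in H^0(\OO_C(R-H))$. But this space is zero, since
$H^0(R-H)=0$, and $H^1(2R-5H)=0$ by Kodaira vanishing. Hence $m=cG|_D$ for a
constant $c$. The curve $\{G|_D=0\}$ is ample, so each of its components passes
through some $b_i$, and thus is not contained in $C$. Therefore
$n=-c\,\partial C$ on $C$. This forces $c=0$ and $n=0$, and then $\Theta_0=0$, a
contradiction.

The planes $\Pi_C$ are affine, so the special locus is finite over this open
set. By Case 1 its image is a proper closed subset. So it has dimension at
most 1.

\smallskip
\underline{Case 3:} $C$ contains $b_i$ and is reduced.

By Lemma \ref{net}, the zero scheme $Z\subset C$ of $\partial C$ is finite.
Along $Z$ the vertical derivative $\nu(\Phi)$ of $\Phi$ in a direction normal to
$D$ is well defined. If $\Phi+\theta G$ is special, then
\begin{equation}\label{onZ}
n\cdot(\nu(\Phi)+G)=0\quad\text{on }Z,\qquad n\ne0 .
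\end{equation}
By Lemma \ref{net}, (iii), $\nu(\Phi)$ is nonzero at any $b_j\in Z$. So for
general $G$ the second factor vanishes nowhere on $Z$. Then \eqref{onZ} would
make $n|_C$ a constant multiple of $\partial C$, which is impossible. Hence the
special members of $\Pi_C$ form a set of dimension at most 1.

It remains to show that this set is finite when $C$ is general in the pencil of
curves through $b_i$. By Example 2 of \S6, for $C$ close to $R+2B_i$ the scheme
$Z$ contains four points that are close to four distinct points of $R$.
Moreover, the equations $\nu(\Phi)+G=0$ at these points define four distinct
lines of $\Pi_C$. A nonzero $n$ vanishes at no more than two of the four
points. So, by \eqref{onZ}, a special member lies on two of the four lines.
\end{proof}

Next we consider all directions. Let $S\in\PP$ be canonical. For
$\xi\in\mathrm{Sing}(S)$, let $\hh_\xi$ be the complex span of the root system
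of $\xi$, and let $W_\xi$ be its Weyl group. Put $\hh:=\bigoplus\hh_\xi$ and
$W:=\prod W_\xi\subset\Gamma$. The deformations of the singularities define a
map of germs $(\PP,S)\to\hh/W$, and we set
\[
\tP_S:=(\PP,S)\times_{\hh/W}\hh .
\]
Over $\tP_S$ the family has a simultaneous resolution (\cite{Br}, \cite{BW}).
So $\wp$ lifts to a finite $W$-equivariant map
$\tilde\wp\colon\tP_S\to\mathcal D$.

The germ $\tP_S$ is finite and flat over $\PP$, hence Cohen--Macaulay. It is
\'etale outside $\Delta$. Over a general point of $\Delta$ it is a disjoint
union of smooth double covers, by Proposition \ref{Delta}. Hence $\tP_S$ is
normal. We denote by $\mathcal K_S$ the kernel of $d\tilde\wp$ on its Zariski
tangent space.

\begin{lem}\label{kernel}
The space $\mathcal K_S$ contains
$\bigoplus_{\xi\in\mathrm{Sing}(S)\cap D}\hh_\xi$, and equality holds if $S$ is
not special.
\end{lem}
\begin{proof}
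The map $\hh\to\hh/W$ has zero differential at the origin. So the tangent space
of $\tP_S$ is $T_0\oplus\hh$, where $T_0$ is the space of locally trivial
deformations. The group $W$ acts trivially on $T_0$, and the $\hh_\xi$ are
distinct nontrivial irreducible representations. Hence $\mathcal K_S$ is the
sum of $\mathcal K_S\cap T_0$ and of some of the $\hh_\xi$. The first summand
vanishes if $S$ is not special, by Lemma \ref{equis}.

By equivariance, $d\tilde\wp|_{\hh_\xi}$ is given by the periods of
$\omega_\Phi$ over the vanishing cycles at $\xi$. In the standard
quasi-homogeneous versal family, the periods of the standard generator
$\omega_0$ of the dualizing sheaf are linear coordinates on $\hh_\xi$
(\cite{Lo}). Multiplying $\omega_0$ by a nonconstant monomial gives periods of
higher degree. Since $\omega_\Phi$ is a unit times $\theta\omega_0$, the
differential vanishes on $\hh_\xi$ exactly when $\theta(\xi)=0$.
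\end{proof}

\section{The Torelli theorem}

We can now prove Theorem \ref{main}. Let $Q$ be the normalization of
$\wp(\PP)$, and let $\rho\colon\PP\to Q$ be the induced finite morphism.

For a canonical $S\in\PP$, let $\tQ_S$ be the normalization of the germ
$\tilde\wp(\tP_S)\subset\mathcal D$. Let $\Gamma_S$ be the finite group of
automorphisms of $\tQ_S$ induced by the stabilizer of this germ in $\Gamma$.
Then $(Q,\rho(S))=\tQ_S/\Gamma_S$. If $\rho(S)=\rho(S')$, the markings can be
chosen so that the two germs in $\mathcal D$ coincide, and then
$\tQ_S=\tQ_{S'}$.

By Propositions \ref{noncan}, \ref{Delta} and \ref{special}, outside a subset of
codimension 2 the members of $\PP$ are not special, and are either smooth or
have a single node outside $D$. At these points $\tilde\wp$ is an immersion, by
Lemma \ref{kernel}. Hence
\begin{equation}\label{etale}
\tP_S\to\tQ_S\ \text{ is \'etale in codimension 1 for every canonical $S$.}
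\end{equation}

\begin{prop}\label{saturated}
One has $\rho^{-1}(\rho(\Delta))=\Delta$.
\end{prop}
\begin{proof}
Let $V$ be an irreducible component of $\rho^{-1}(\rho(\Delta))$. Since $Q$ is
normal, $V$ maps onto $\rho(\Delta)$. Let $S$ be a general point of the surface
$N$ of Proposition \ref{Delta}. The normalization of $V$ maps onto that of
$\rho(\Delta)$. So there are a point $S'\in V$ and a branch $V'$ of $V$ at $S'$
that has the same image in $Q$ as the smooth germ $(\Delta,S)$. As $\rho$ is
finite and $\dim N=2$, we may assume that $S$ and $S'$ avoid the sets of
dimension at most 1 of Propositions \ref{noncan} and \ref{special}. Thus $S$ is
not special, and $S'$ is canonical. Moreover, either $S'$ is not special, or it
lies in one of the planes $\Pi_{R+2B_i}$.

The germ $\tP_S$ is the smooth double cover of $(\PP,S)$ branched along
$\Delta$. Let $\sigma$ be its involution. By Lemma \ref{kernel},
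$\mathcal K:=\mathcal K_S$ is a line, and it is the $(-1)$-eigenspace of
$\sigma$.

By \eqref{etale}, and since $\tP_S$ is smooth, $\tQ_S$ is the quotient of
$\tP_S$ by a finite group without pseudoreflections. This group preserves
$\tilde\wp$, so it acts trivially on the tangent space modulo $\mathcal K$. A
nontrivial element would then be a pseudoreflection, so the group is trivial.
Hence $\tQ_S=\tP_S$ is smooth. By \eqref{etale} and the purity of the branch
locus, we obtain identifications
\[
\tP_S=\tQ_S=\tP_{S'}
\]
compatible with the maps to $\mathcal D$. In particular,
$\mathcal K_{S'}=\mathcal K\ne0$.

It follows that $S'$ has a singular point $\xi$ on $D$. This is Lemma
\ref{kernel} if $S'$ is not special, and Lemma \ref{net}, (iii) otherwise.
Since $\hh_\xi\subset\mathcal K$, the point $\xi$ is a node. Its
Picard--Lefschetz involution $\sigma'\in\Gamma_S$ is a reflection with
$(-1)$-eigenspace $\mathcal K$.

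A finite group contains at most one reflection with a given $(-1)$-eigenspace,
because the product of two such reflections is unipotent. Therefore
$\sigma'=\sigma$. Since $\Gamma_S$ preserves $\mathcal K$, the same remark shows
that $\sigma$ is central in $\Gamma_S$. So the fixed hypersurface of $\sigma$ is
$\Gamma_S$-invariant, and it is the whole preimage in $\tQ_S$ of $\rho(V')$.
Hence the preimage of $V'$ in $\tP_{S'}$ is fixed by $\sigma'$. This means that
$V'$ lies in the branch locus of $\tP_{S'}\to\PP$, and so $V=\Delta$.
\end{proof}

\begin{prop}\label{galois}
The cover $\rho\colon\PP\to Q$ is Galois, and its group preserves $\Delta$.
\end{prop}
\begin{proof}
Let $S$ be a general point of a prime divisor $V\subset\PP$. Then
$\tP_S=\tQ_S$, and the order $e$ of $\Gamma_S$ depends only on $\rho(S)$. The
ramification index of $\rho$ along $V$ is $e$ if $V\ne\Delta$, and $e/2$ if
$V=\Delta$. By Proposition \ref{saturated}, all the divisors lying over a given
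prime divisor of $Q$ have the same ramification index. By Abhyankar's lemma,
the Galois closure of $\rho$ is then unramified over $\PP$ in codimension 1.
Since $\PP$ is smooth and simply connected, the Galois closure is $\PP$ itself.
The last assertion follows from Proposition \ref{saturated}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The period map is algebraic, so the surfaces $S$ for which the statement fails
form a constructible subset of the moduli space. Hence we may assume that $E$
is general and that $S$ is a general point of $\PP$.

The Hodge structure on $H^1$ determines the Albanese curve. So, by Theorem
\ref{CC}, we may identify the canonical model of $S'$ with a point of $\PP$, and
$\wp(S')=\wp(S)$. As $S$ is general, $\rho(S')=\rho(S)$. By Proposition
\ref{galois} we have $S'=\gamma(S)$, where $\gamma$ belongs to a fixed finite
group of projectivities preserving $\Delta$. In particular $S'$ is general too.

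By Proposition \ref{Delta} and biduality, the dual projectivity preserves
$\overline X$. So the hyperplane sections of $\overline X$ given by $S$ and $S'$
are isomorphic. Since $\varphi$ is birational, $S$ and $S'$ are birational.
Being minimal of general type, they are isomorphic.
\end{proof}

\section{Examples}

Here we carry out the two computations used in Propositions \ref{Delta} and
\ref{special}. They depend only on \S2.

\medskip
{\bf Example 1.} {\em A surface whose only singularity is a node on the
canonical curve.}

Take $f=x^3-x+\frac13$, choose $y_0$ with $y_0^2=\frac13$, and let $\xi\in D$ be
the point given by $P_1=(1,y_0)$ and $P_2=(0,y_0)$. At $\xi$ we have $C_3=1$ and
\[
(C_4,\partial_1C_4,\partial_2C_4)=(\tfrac16,y_0,-y_0),\qquad
(C_5,\partial_1C_5,\partial_2C_5)=(\tfrac13y_0,\tfrac23,-\tfrac23).
\]
So $\xi$ is not a base point, and the curve $C$ of the net given by
$C_5-2y_0C_4$ is singular at $\xi$. Putting $h:=C_5/C_3$, the equation of $C$
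reads $h=y_0z$. At $b_i$ we have $h=0$ and $z=x(\tau_i)\ne0$, so $b_i\notin C$.

Set $G:=G_2-\frac12G_1$ and $Y:=D\cap\{G=0\}$, so that $\xi\in Y$. On $Y$ the
points $P_1$ and $-P_2$ lie on a line $y=\mu(x-\frac12)$. Hence $x_1,x_2,z$ are
the roots of $f(x)-\mu^2(x-\frac12)^2$. Writing $g(z):=4-24z+45z^2-24z^3$, we
find
\[
\mu^2=\frac{4f(z)}{(2z-1)^2},\qquad
(x_1-x_2)^2=\frac{g(z)}{9(2z-1)^4},\qquad
C_5=-\frac{\mu(x_1-x_2)z}{6(2z-1)} .
\]
Therefore
\[
h^2=z^2\,\frac{f(z)}{g(z)},\qquad\text{where}\quad 3f-g=3(3z-1)^2(z-1).
\]
The sextic $fg$ has distinct roots, and $z$ has degree $YM_d=2$ on $Y$. So $Y$
has a component of geometric genus 2. Any other component would lie in a fibre
of $z$, and would have degree at least 2 over $E$. This is impossible, as
$YR=3$. Since $p_a(Y)=2$, the curve $Y$ is smooth. Then the surface $\{G=0\}$ is
smooth too, because its singular locus is a union of orbits.

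The curve $C$ meets $Y$ at least doubly at $\xi$, where $z=\frac13$. It also
meets $Y$ at one point over $z=1$ and at the two points over $z=0$. As $CY=5$,
the divisor $C|_Y$ consists of $2\xi$ and three further distinct points.

Choose $\Phi\in\Pi_C$ singular at $\xi$, and consider the surfaces
\[
S_\varepsilon:=\{\theta G+\varepsilon\Phi=0\},
\]
which are all singular at $\xi$. For small $\varepsilon$ their singular points
are close to $Y$. Near a point of $Y$ take coordinates $(\theta,G,\zeta)$. By
the Morse lemma with parameters, the equation of $S_\varepsilon$ can be written
as
\[
\theta'G'+\varepsilon\bigl(\Phi|_Y(\zeta)+O(\varepsilon)\bigr)=0,
\]
where the term in brackets depends only on $\zeta$ and $\varepsilon$. Hence, for
small $\varepsilon\ne0$, the point $\xi$ is a node and is the only singular
point of $S_\varepsilon$.

\medskip
{\bf Example 2.} {\em The canonical curves through $b_i$ close to $R+2B_i$.}

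Take $f=x^3-x$ and $\tau_i=(0,0)$. By \eqref{zh}, the curves through $b_i$ close
to $R+2B_i$ are cut out by $\Phi=\Phi_4+\varepsilon\Phi_5$, with $\varepsilon$
small. By \eqref{alongR}, near $R$ and away from $r^2=-1$, such a curve is given
by
\[
t=\frac{2\varepsilon}{3}\cdot\frac{3r^4-6r^2-1}{(r^2+1)^2}+O(\varepsilon^2).
\]
This rational function of $r$ has nondegenerate critical points at
$r=0,\infty,\pm1/\sqrt3$. So four zeros of $\partial C$ tend to these points of
$R$ as $\varepsilon\to0$. Write $G=g_1G_1+g_2G_2$. The equation $\nu(\Phi)+G=0$
tends to $\nu_4+g_1\nu_1+g_2\nu_2=0$, that is, to the vanishing of the cubic
form
\[
5r^2+1+g_1(3r^2-1)+g_2(r^3+r).
\]
At the four points this gives the lines $g_1=1$, $g_2=0$ and $g_2=\mp2\sqrt3$.
They are distinct, so the four lines are also distinct for small $\varepsilon$.

The existence of four nondegenerate critical points giving distinct lines is an
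open condition on the pair $(E,\tau_i)$, and these pairs form an irreducible
family. So the same conclusion holds for general $E$ and $i=1,2,3$.

\end{document}
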